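\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newenvironment{proof}{\noindent\textbf{Proof. }}{\hfill$\Box$\medskip}
\newenvironment{discussion}{\noindent\textbf{Discussion: }}{\hfill$\triangle$\medskip}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\ins}{{\mathrm{ins}}}

\begin{document}
\title{Search trees without balance information:\\ insertion from the bottom up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies binary search trees which store only their keys and pointers.
Seidel showed that such a tree can be kept exactly distributed as a random binary
search tree, by a top-down insertion taking expected time $O(\log^2 n)$, and asked
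whether insertion can be done from the bottom up. A bottom-up insertion with expected
time $O(\log n)$ is given here, and is shown to be optimal: every exact bottom-up
algorithm visits, on average, all but a bounded number of the ancestors of the new
key. Both results rest on the Markovian self-similarity of the Yule model. Brodal
asked whether constant expected time and a bounded number of rotations are possible
when only logarithmic depth is required. The answer is yes. An algorithm is given
which, on every insertion sequence, uses constant expected time, two expected random
bits and at most $18$ rotations for each insertion, and gives height at most
$2.2\log_2 n$ with high probability.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how fast a random binary search tree can be maintained when
nothing is stored except the tree itself. It then shows that a tree of logarithmic
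height can be maintained much faster.

A random binary search tree is built by inserting $n$ keys in uniformly random order,
with no rebalancing. Its shape follows the {\em Yule model}. The same distribution
can be produced whatever the order of the keys. The treaps of Seidel and Aragon
\cite{Seidel-Aragon} do this by storing a random priority at each vertex, and the
randomized trees of Mart\'{\i}nez and Roura \cite{Martinez-Roura} by storing the size
of each subtree.

In 2009, Seidel \cite{Seidel} removed the stored information. His insertion works
down from the root and takes expected time $O(\log^2 n)$. He left open whether a
similar result holds for {\em bottom-up} insertion, which starts at the leaf where
the new key belongs. Brodal \cite{Brodal} returned to this question in 2024. He also
set out a second goal, in which the exact distribution is dropped but the work is
tightly limited. The algorithm should store no balance information and should not know
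$n$. It should make $O(1)$ rotations in the worst case, mostly near the new key, and
use $O(1)$ time and random bits in expectation. Every key should have expected depth
$O(\log n)$. He analyzed two natural candidates and found, for each, an insertion
sequence giving linear depth.

Two deterministic methods also avoid balance fields. Brown \cite{Brown} encodes
balance bits in the shape of the tree, and the scapegoat trees of Galperin and Rivest
\cite{Galperin-Rivest} keep a global count of the keys and rebuild whole subtrees.
Neither meets these limits on the work.

The approach to Seidel's question comes from Ford's treatment of the alpha model
\cite{Ford}, which has the Yule model as the case $\alpha=0$. There a tree is grown by
a recursive insertion rule, and the resulting distribution is Markovian self-similar,
so that the probability of a tree is a product over its branch points. For the Yule
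model these facts are classical; see also Aldous \cite{Aldous}. They are used here in
two directions. Looking down from a vertex, the subtree is again a Yule tree, so a
subroutine only needs to be fast on Yule trees. Looking up, the rest of the tree may
be exchanged for a comb, with an effect on probabilities which is known exactly.

Section \ref{sec:basic} gives the definitions, including the model of computation, and
the facts needed about the Yule model.

In Section \ref{sec:upper} an exact bottom-up insertion with expected time $O(\log n)$
is constructed. The main step is a coin which shows heads with probability exactly
$1/m$ on every tree with $m$ leaves, without being told $m$, and which takes constant
expected time on a Yule tree. The same coin improves Seidel's top-down bound to
$O(\log n)$.

Section \ref{sec:lower} proves the matching lower bound. An exact bottom-up algorithm
visits at least $\ln n-4$ ancestors of the new key on average, at every position, even
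if it is told $n$ and the rank of the key. Thus the complexity of Seidel's problem is
$\Theta(\log n)$, and Brodal's goal cannot be reached with the Yule distribution.

Finally, in Section \ref{sec:constant}, Brodal's goal is reached with a different
distribution. The time bound there holds for each single insertion, with no
amortization.

\section{Basic definitions and facts for search trees}
\label{sec:basic}

\subsection{Trees, clades and rotations}

All trees are rooted and binary, with left and right children distinguished. The word
{\em vertex} means an internal vertex. Each vertex holds a key, and the keys increase
from left to right. The {\em leaves} are the empty subtrees, and correspond to the
gaps between keys. A tree with $n$ keys has $n+1$ leaves, numbered $0,\ldots,n$ from
the left.

Write $|t|$ for the number of leaves of $t$, $t_v$ for the subtree with top vertex
$v$, and $t_1*t_2$ for the tree with left subtree $t_1$ and right subtree $t_2$. A
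{\em clade} is the set of leaves of some $t_v$. The {\em depth} of a leaf or vertex is
the number of vertices strictly above it, and the {\em height} of a tree is the
greatest depth of a leaf.

To {\em attach} a key is to replace the appropriate leaf by a vertex with two leaves.
A {\em rotation} replaces a subtree $(t_1*t_2)*t_3$ by $t_1*(t_2*t_3)$, or the
reverse. A tree with $k\ge1$ keys can be turned into a path leaning to the right by at
most $k-1$ rotations. Hence any two such trees are at most $2k-2$ rotations apart.

An {\em AVL tree} is one in which the heights of the two subtrees of each vertex
differ by at most one. Two standard facts are needed (\cite{AVL},
\cite[Section 6.2.3]{Knuth-3}). First, an AVL tree of height $h$ has at least
$F_{h+2}\ge\phi^h$ leaves, where $F_h$ is the $h$-th Fibonacci number and $\phi$ is
the golden ratio. Second, after a key is attached to an AVL tree, at most two
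rotations make it an AVL tree again. These rotations can be found in linear time by
computing all heights.

\subsection{Bottom-up algorithms}

\begin{definition}
A {\em bottom-up algorithm} works on a tree whose vertices store only a key and
pointers to the left child, right child and parent. It is given a new key and the leaf
where that key belongs. From there it may follow and change pointers, compare and move
keys, and toss fair coins. It must finish with a search tree on all the keys. Its
working memory is erased between insertions.
\end{definition}

Keys and addresses give no information beyond the results of comparisons. The time
taken to find the leaf is not counted. Unless stated otherwise, the sequence of keys
is arbitrary but fixed in advance, and expectations are over all coins tossed since
the tree was empty.

\subsection{The Yule model}

The Yule model gives a tree $t$ the probability
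\begin{equation}
\label{eqn:product}
Y(t)=\prod_{v}\frac{1}{|t_v|-1}
\end{equation}
among trees of its size. In other words, the key at the root is uniform, and given
this key the two subtrees are independent Yule trees. A Yule tree may also be grown by
repeatedly attaching a key at a uniformly chosen leaf.

The form of Markovian self-similarity used below is immediate from
(\ref{eqn:product}): {\em conditional on a given interval of leaves being a clade, the
subtree on that interval is a Yule tree.}

\begin{definition}
An insertion algorithm is {\em exact} if, for all $n$ and $i$, inserting at leaf $i$
of a Yule tree with $n$ keys gives a Yule tree with $n+1$ keys.
\end{definition}

This is equivalent to asking that every insertion sequence produce a Yule tree. Let
$H_n=1+\frac12+\cdots+\frac1n$, with $H_0=0$.

\begin{proposition}
\label{prop:yule}
Let $t$ be a Yule tree with $n$ keys and $m=n+1$ leaves, and fix a leaf $i$. Then:
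\begin{itemize}
\item[(a)] the expected depth of leaf $i$ is $H_i+H_{n-i}$;
\item[(b)] the expected sum of $|t_v|$ over the ancestors $v$ of leaf $i$ is at most
$4m$;
\item[(c)] the expected sum of $(3/2)^{\mathrm{depth}}$ over all leaves is $m(m+1)/2$.
\end{itemize}
\end{proposition}

\begin{proof}
Build $t$ from a random order. The $r$-th key to either side of leaf $i$ is an
ancestor of that leaf exactly when it comes first among the $r$ nearest keys on that
side. This has probability $1/r$, which gives (a).

If $a$ is uniform on $\{1,\ldots,m-1\}$ then $\E\max(a,m-a)\le 3m/4$. By induction,
the sum in (b) has mean at most $m+4\cdot 3m/4=4m$.

Attaching a key at a leaf triples the contribution of that leaf to the sum in (c). So
the step from $m$ to $m+1$ leaves multiplies the mean by $1+2/m$, and the mean is $1$
when $m=1$.
\end{proof}

\section{Exact insertion in logarithmic time}
\label{sec:upper}

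This section proves the following.

\begin{theorem}
\label{thrm:upper}
There is an exact bottom-up algorithm whose expected time, at any leaf of a Yule tree
with $n\ge2$ keys, is $O(\log n)$. It makes fewer than two rotations on average.
\end{theorem}

First, the insertion rule which uses subtree sizes is recalled. Next, the coins in
this rule are simulated without the sizes. Finally, the cost of the simulation is
bounded.

\subsection{The recursive insertion rule}

Fix the new key. Let $\rho(t)$ be the tree obtained by attaching it to $t$ and
rotating it up to the root. The following rule is that of Mart\'{\i}nez and Roura
\cite{Martinez-Roura}, with mixtures of distributions written as sums.

\begin{definition}
\label{def:ins}
If $t$ is a single leaf then $\ins(t)=\rho(t)$. If $t=t_1*t_2$ and the new key belongs
in $t_1$ then
$$\ins(t)=\frac{1}{|t|}\,\rho(t)+\Bigl(1-\frac{1}{|t|}\Bigr)\,\ins(t_1)*t_2,$$
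and symmetrically if it belongs in $t_2$.
\end{definition}

\begin{proposition}[\cite{Martinez-Roura}, \cite{Seidel-Aragon}]
\label{prop:ins}
The rule $\ins$ is exact. On a Yule tree it makes fewer than two rotations on average.
\end{proposition}

\begin{proof}
Let $t$ be built from a random order of $m-1$ keys. Then $\rho(t)$ is the tree built
by putting the new key first and the others in the same order. So with probability
$1/m$ the new key is the root, and its subtrees are independent Yule trees. Each old
key is the root with probability $(1-1/m)/(m-1)=1/m$, and then by induction the
subtrees are again independent Yule trees. Thus the rule is exact.

Consider the rightmost path of the left subtree of the new key, and the leftmost path
of its right subtree. Each rotation adds one vertex to these paths. In a tree built
from a random order, the $r$-th key to one side of the new key lies on them exactly
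when the new key comes first, and this key second, among the $r+1$ keys from one to
the other. The expected number of rotations is therefore less than
$2\sum_{r\ge1}\frac{1}{r(r+1)}=2$.
\end{proof}

\subsection{A coin with bias $1/|t|$}

A simple way to toss a coin with bias $1/|t|$ is to draw a threshold $X$ with
$\Prob(X\ge x)=1/x$, and count leaves until it is known whether $|t|\le X$. This takes
expected time of order $\log|t|$, because each dyadic range of $X$ below $|t|$
contributes a constant. Nearly all of this time goes into confirming that the tree is
too large.

The coin below first applies a short random test which usually recognizes a tree that
is too large. The test is a form of Knuth's estimate of the size of a tree by random
descents \cite{Knuth-estimate}. It sometimes rejects a small tree by mistake. However,
a small tree which passes is read completely, and then the chance of that mistake can
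be calculated and made up for.

\begin{definition}
\label{def:coin}
Let $t$ be a tree with $m\ge2$ leaves, where $m$ is unknown. The {\em coin of $t$} is
tossed as follows.
\begin{enumerate}
\item Choose an integer $k\ge2$ with probability $2^{1-k}$. Put
$$X=2^k,\qquad N=2^{\lceil 7k/8\rceil},\qquad D=\log_2(2XN).$$
\item Repeat $N$ times, independently: walk down from the top of $t$ by fair coin
tosses until a leaf or depth $D$ is reached, and if the walk stops at depth $d$ then
return tails with probability $2^{d-D}$.
\item Traverse $t$, and return tails as soon as $X$ vertices have been seen.
\item Now $m\le X$ and all of $t$ is known. Let $Z$ be the number of places at which a
walk in step 2 can stop, and put
$$f=(1-Z/2^D)^N,\qquad \pi_m=\min\bigl(1,2^{2-\lceil\log_2m\rceil}\bigr).$$
Return heads with probability $1/(m\pi_m f)$, and tails otherwise.
\end{enumerate}
\end{definition}

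The quantities $Z$ and $f$ make sense for every $t$ and $k$. Note that $Z$ is the
number of leaves of $t$ after it is cut off at depth $D$, so $Z\le m$.

\begin{proposition}
\label{prop:coin-exact}
For every $t$, the coin is well defined and shows heads with probability exactly
$1/m$.
\end{proposition}

\begin{proof}
A given stopping place at depth $d$ is reached with probability $2^{-d}$. Thus one
walk returns tails with probability $Z/2^D$, and step 2 is passed with probability
$f$. If $m\le X$ then $f\ge1-NZ/2^D\ge1/2$. Also $\pi_m=\Prob(X\ge m)\ge2/m$. So
$1/(m\pi_mf)\le1$, and step 4 makes sense.

Given $k$, the probability of heads is $0$ if $X<m$, and is
$f/(m\pi_mf)=1/(m\pi_m)$ if $X\ge m$. Averaging over $k$ gives $1/m$.
\end{proof}

\subsection{The cost of the coin on a Yule tree}

\begin{lemma}
\label{lemma:filter}
There is a constant $C$ such that, for every $k\ge2$ and a Yule tree with any number
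$m\ge2$ of leaves,
$$\E f\le e^{-m/(4X)}+CX^{-1/25}.$$
\end{lemma}

\begin{proof}
Let $m'=\min(m,\lfloor X^{1.05}\rfloor)$. Grow the tree by attaching keys at uniform
leaves, and look at it when it has $m'$ leaves. Since $D\ge15k/8$ and
$\frac{15}{8}\log_2\frac32>1.09$, Proposition \ref{prop:yule}(c) shows that the
expected number of leaves deeper than $D$ at this stage is at most
$$(m')^2(2/3)^D\le m'X^{1.05}X^{-1.09}=m'X^{-1/25}.$$
By Markov's inequality, at least $m'/2$ leaves have depth at most $D$, except with
probability $2X^{-1/25}$. Attaching more keys cannot decrease $Z$. So, with the same
exception, $Z\ge m'/2$ for the final tree. As $f\le e^{-NZ/2^D}=e^{-Z/(2X)}$,
$$\E f\le e^{-m'/(4X)}+2X^{-1/25}.$$
If $m'<m$ then the first term is $O(X^{-1/25})$.
\end{proof}

\begin{proposition}
\label{prop:coin-cost}
The expected time to toss the coin of a Yule tree is bounded by a constant which does
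not depend on its size.
\end{proposition}

\begin{proof}
Given $k$, steps 1 and 2 take time $O(ND)=O(k2^{7k/8})$. This has finite mean.

Step 3 is reached with probability $f$ and takes time $O(\min(m,X))$. By Lemma
\ref{lemma:filter}, its expected cost is at most a constant times
$$\sum_{2^k\le m}\bigl(e^{-m/2^{k+2}}+C2^{-k/25}\bigr)+\sum_{2^k>m}\frac{m}{2^k},$$
which is bounded uniformly in $m$.

For step 4, reveal the bits of a uniform number in $[0,1]$ until it is known to lie
above or below $1/(m\pi_mf)$. Since $f\ge1/2$ and $N$ is a power of two, repeated
squaring with $O(k+\ell)$ bits of precision gives this probability to within
$2^{-\ell}$, in time polynomial in $k+\ell$. The chance that $\ell$ bits do not settle
the comparison is $O(2^{-\ell})$. So the expected time is polynomial in $k$, and this
too has finite mean.
\end{proof}

\subsection{The algorithm}

Walk from the given leaf to the root. At each ancestor $v$, toss the coin of $t_v$,
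using fresh random bits. Then attach the new key. If some coin showed heads, rotate
the new key upwards until it has passed the highest ancestor whose coin did so.

\medskip
\noindent\textbf{Proof of Theorem \ref{thrm:upper}. }
Given $t$, the coins are independent, and by Proposition \ref{prop:coin-exact} they
have the biases in Definition \ref{def:ins}. So the algorithm carries out the rule
$\ins$, and Proposition \ref{prop:ins} gives exactness and the number of rotations.

One coin is tossed for each clade containing the given leaf $i$. Conditional on an
interval being a clade, its subtree is a Yule tree. By Proposition
\ref{prop:coin-cost}, the expected total cost is therefore at most a constant times
$$\sum_{I\ni i}\Prob(I\text{ is a clade})=H_i+H_{n-i}=O(\log n).$$
\hfill$\Box$

\medskip
The coins may equally be tossed on the way down from the root. This gives:

\begin{corollary}
Exact top-down insertion without stored information is possible in expected time
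$O(\log n)$, including the search.
\end{corollary}

\section{Exact insertion must climb the tree}
\label{sec:lower}

The algorithm just given goes all the way to the root, although it seldom changes
anything far from the new key. A treap, on the other hand, stops after a constant
expected number of steps. This section shows that the long climb cannot be avoided
once the priorities are gone.

\begin{theorem}
\label{thrm:lower}
Let an exact bottom-up algorithm insert at leaf $i$ of a Yule tree with $n$ keys. The
expected number of ancestors of this leaf which it visits is at least
$$H_i+H_{n-i}-4\ \ge\ \ln n-4 .$$
This holds even if the algorithm is told $n$ and $i$.
\end{theorem}

Informally, an algorithm which stays inside a subtree cannot tell whether the rest of
the tree is a comb. If it is, then one more key in the subtree makes the whole tree
much less likely, and there is little probability available for such an output.

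\begin{lemma}
\label{lemma:stay}
Let $I$ be an interval of $m\ge2$ leaves containing leaf $i$. Conditional on $I$ being
a clade, the probability that the algorithm visits no old vertex outside the subtree
on $I$ is at most $m/(n+1)$.
\end{lemma}

\begin{proof}
Assume that $m\le n$, as otherwise there is nothing to prove. Let $s$ and $s'$ be
trees with $m$ and $m+1$ leaves. Suppose that the input has subtree $s$ on $I$, and
let $\kappa(s,s')$ be the probability that the algorithm stays inside this subtree and
turns it into $s'$. Such a run learns nothing about the rest of the tree, except that
it is non-empty. Thus $\kappa(s,s')$ does not depend on the rest of the tree. By
self-similarity, the probability to be bounded is
$$\sum_{s,s'}Y(s)\kappa(s,s').$$

Now choose the rest of the tree to be a comb $c$. That is, join the leaves outside $I$
to the subtree one at a time, first those on the left and then those on the right.
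Write $c[s]$ for the resulting tree. The ancestors of $s$ in $c[s]$ have
$m+1,\ldots,n+1$ leaves below them, and in $c[s']$ each has one more. By
(\ref{eqn:product}),
$$Y(c[s])=Y(s)\prod_{r=m+1}^{n+1}\frac{1}{r-1},\qquad
Y(c[s'])=Y(s')\prod_{r=m+1}^{n+1}\frac1r .$$
By exactness, the total probability of the output $c[s']$ is $Y(c[s'])$. In
particular, $\sum_sY(c[s])\kappa(s,s')\le Y(c[s'])$. The ratio of the two products
telescopes, leaving
$$\sum_sY(s)\kappa(s,s')\le\frac{m}{n+1}\,Y(s').$$
Summing over $s'$ gives the result.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thrm:lower}. }
Let $v$ be an ancestor of leaf $i$. A run which leaves $t_v$ visits the parent of $v$,
and distinct ancestors have distinct parents. By Lemma \ref{lemma:stay}, the expected
number of ancestors visited is at least
$$\sum_{I\ni i}\Prob(I\text{ is a clade})\Bigl(1-\frac{|I|}{n+1}\Bigr).$$
By parts (a) and (b) of Proposition \ref{prop:yule}, this is at least
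$H_i+H_{n-i}-4$. Finally, $H_i+H_{n-i}\ge H_n\ge\ln n$.
\hfill$\Box$

\section{Logarithmic height in constant time}
\label{sec:constant}

The Yule distribution is now given up, in return for constant time.

\begin{theorem}
\label{thrm:constant}
There is a bottom-up algorithm, which is not told $n$, with the following properties
for every sequence of $n$ insertions into the empty tree.
\begin{itemize}
\item[(a)] Each insertion makes at most $18$ rotations, and uses two random bits on
average.
\item[(b)] The expected time of each insertion is at most an absolute constant. In
particular, so is the expected distance from the new key to the furthest rotation.
\item[(c)] For each $c>0$ and all $n\ge n_0(c)$, the height is at most $2.2\log_2n$
with probability at least $1-n^{-c}$. It is $O(\log^{3/2}n)$ whatever the coins show.
\end{itemize}
Parts (a) and (c) hold even if each key is chosen after seeing the current tree.
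\end{theorem}

Informally, the tree is a multiway tree whose nodes are AVL trees, called blocks, and
the blocks get larger towards the root. Each insertion picks at most one level at
random, and splits the block above the new key at that level if it is too tall. The
boundaries between blocks are recovered from the shape of the tree near its leaves.

Encoding a bit in a shape is Brown's idea \cite{Brown}. Degrees which grow with the
level, with one split for each insertion, appear in Brodal's finger search trees
\cite{Brodal-finger}, where stored counters choose the level. Random scheduling of
rebalancing work goes back at least to Dietz and Raman \cite{Dietz-Raman}.

\subsection{Buckets, blocks and cells}

Each key has a {\em level}, which is a non-negative integer. Levels are not stored. A
maximal connected set of vertices of level $0$ is a {\em bucket}, and one of level
$j\ge1$ is a {\em $j$-block}. The subtrees which hang from a block are its {\em
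children}. The following conditions are maintained.

\begin{itemize}
\item A tree with at most $4$ keys is a single bucket. In a larger tree the root has
positive level, and each bucket is a whole subtree with $2$, $3$ or $4$ keys.
\item Each child of a $1$-block is a bucket. For $j\ge2$, each child of a $j$-block
has a $(j-1)$-block at its top.
\item Each block is an AVL tree when its children are regarded as leaves.
\item A key of positive level has odd level exactly when the top vertex of the next
bucket to its right has an empty left subtree.
\end{itemize}

The last condition can be met for either parity, since a bucket has at least two keys.
It is not disturbed by rotations within a block.

\begin{proposition}
\label{prop:read}
Whether a vertex $v$ has level $0$ can be decided in constant time. The parity of its
level can be found in time proportional to the height of $t_v$.
\end{proposition}

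\begin{proof}
A vertex of positive level has at least two buckets below it. So $v$ has level $0$
exactly when $t_v$ has at most $4$ keys. Otherwise, the next bucket to the right of
$v$ is found by stepping right once and then left until level $0$ is reached.
\end{proof}

Adjacent vertices differ in level by at most one, so parities are enough to find the
boundaries of blocks. An algorithm climbing from a leaf therefore always knows its
current level.

A {\em $j$-cell} is a maximal interval of the key space which contains no key of level
greater than $j$. The keys in a cell form a subtree, and the number of leaves of this
subtree is the {\em weight} of the cell. For $j\ge1$, the keys of level $j$ in a
$j$-cell, if there are any, form one block.

\subsection{The insertion algorithm}

For $j\ge1$ define
$$h_j=2j+10,\qquad a_j=F_{h_j},\qquad b_j=2^{h_j},\qquad p_j=2^{-j(j+1)/2},$$
and let $A_j=a_1a_2\cdots a_j$ and $A_0=p_0=1$. Since $a_1=144$ and
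$a_{j+1}\ge\frac52a_j$,
\begin{equation}
\label{eqn:parameters}
a_jp_j\ge72\,p_{j-1},\qquad A_jp_j\ge72,\qquad A_j\ge(5/2)^{j(j+1)/2}.
\end{equation}

When the top vertex of a child of a $j$-block is raised to level $j$, it joins that
block in place of a leaf. To {\em repair} the block is to read all of it and make the
rotations, at most two, which restore the AVL condition. If the raised vertex is the
root of the tree then it forms a new block by itself.

\begin{definition}
An insertion consists of two steps.
\begin{enumerate}
\item Find the bucket containing the given leaf, and attach the new key. If the bucket
has at most $4$ keys, rearrange it to show the same parity as before. If it has $5$,
rearrange it as the median key above two buckets of two keys. The left one shows the
old parity and the right one shows odd parity. The median now has level $1$. Repair
its block.
\item Toss a fair coin until it shows heads. If this takes $j(j+1)/2$ tosses for some
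$j\ge1$ then put $J=j$, and otherwise put $J=\infty$ and stop. Climb to the $J$-block
of the $J$-cell containing the new key. If this block exists and has height at least
$h_J$, {\em split} it: raise its top vertex to level $J+1$, by rearranging the bucket
which shows the parity of that vertex, and repair the block which the vertex joins.
\end{enumerate}
\end{definition}

Thus $\Prob(J=j)=p_j$. A split of a $j$-block leaves two AVL trees, each of height at
least $h_j-2$ and so with at least $a_j$ children. The four conditions are therefore
preserved. Levels never decrease, and the $j$-cells change only when a $j$-block is
split. By induction on $j$,
\begin{equation}
\label{eqn:min-weight}
\text{each cell produced by splitting a $j$-block has weight at least } A_j.
\end{equation}
In particular, every child of a $j$-block has at least $A_{j-1}$ leaves.

Step 1 rearranges at most $5$ keys and step 2 at most $4$, and each makes at most one
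repair. The number of rotations is at most $8+2+6+2=18$. This proves part (a) of
Theorem \ref{thrm:constant}.

\subsection{The height}

The {\em load} of a block is the number of keys in it.

\begin{lemma}
\label{lemma:load}
Fix $j\ge1$, and let $\Psi$ be the sum of $e^{(\mathrm{load}-b_j)/a_j}$ over all
$j$-blocks. After $n$ insertions, $\E\Psi\le n$.
\end{lemma}

\begin{proof}
Condition on the past and on the next key. Only one $j$-block can change. Its load can
rise by one, and for $j\ge2$ this requires $J=j-1$. If it is split, each piece has
load smaller by at least $a_j$, so its contribution to $\Psi$ is multiplied by at most
$2/e$.

If the load is less than $b_j$, or there is no $j$-block yet, then $\Psi$ rises by at
most $1$. Otherwise the block has height at least $h_j$, and is split whenever $J=j$.
For $j\ge2$, the expected factor by which its contribution changes is then at most
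$$1+p_{j-1}\bigl(e^{1/a_j}-1\bigr)-p_j(1-2/e)\le1+\frac{2p_{j-1}}{a_j}-\frac{p_j}{4}\le1,$$
by (\ref{eqn:parameters}). For $j=1$ it is at most
$e^{1/144}\bigl(\frac12+\frac1e\bigr)<1$. So each insertion raises $\E\Psi$ by at most
$1$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thrm:constant}(c). }
Let $\ell$ be the largest integer with $A_{\ell-1}\le n+1$. No key has level above
$\ell$, and by (\ref{eqn:parameters}),
$$\ell^2\le\frac{2\log_2n}{\log_2(5/2)}+O(\ell).$$
A path from the root crosses at most $\ell$ blocks, each an AVL tree with at most $n$
keys, and one bucket. So the height is always $O(\log^{3/2}n)$.

By Lemma \ref{lemma:load} and Markov's inequality, except with probability
$\ell n^{-c-1}$, every block at every level $j$ has load at most
$b_j+(c+2)a_j\ln n$. Since $a_j\le b_j$, the height of the tree is then at most
$$4+\sum_{j=1}^{\ell}\frac{h_j+O(\log\log n)}{\log_2\phi}
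\le\Bigl(\frac{2}{\log_2(5/2)\,\log_2\phi}+o(1)\Bigr)\log_2n.$$
The constant is less than $2.19$.
\hfill$\Box$

\subsection{The weight of a cell}

Lemma \ref{lemma:load} allows some blocks at low levels to have load of order
$\log n$. For part (b), it must be shown that a given insertion is unlikely to meet
one of them. This is where the sequence of keys is assumed to be fixed.

Fix a sequence of $n$ keys, and count time in completed insertions. Consider a time
$\tau\le n$ and a set of $w$ keys which are consecutive in the tree at that time. Let
$g_j(w)$ be the maximum, over all such times and sets, of the probability that none of
the $w$ keys has level greater than $j$ at time $\tau$. Put $g_j(w)=0$ for $w>n$. Note
that $g_0(w)=0$ for $w\ge5$.

\begin{lemma}
\label{lemma:recurrence}
For $j\ge1$ and $w\ge2b_j$,
$$g_j(w)\le b_j\,g_{j-1}\bigl(\lfloor w/(2b_j)\rfloor\bigr)+2g_j(4w)+e^{-p_jw/24}.$$
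\end{lemma}

\begin{proof}
Fix $\tau$ and the $w$ keys, and let $I$ be the smallest closed interval containing
them. Let $G$ be the event that none of them has level greater than $j$ at time
$\tau$. On $G$, the interval $I$ lies in a single $j$-cell at all times up to $\tau$.
Let $\sigma$ be the time at which the $\lceil w/2\rceil$-th of these keys is inserted.
This time is not random.

First, the keys in $I$ at time $\sigma$ contain $b_j$ disjoint groups of
$\lfloor w/(2b_j)\rfloor$ consecutive keys. Each group has a key of level at least $j$
at time $\sigma$, except with probability at most the first term of the bound.

Second, consider the $4w$ keys immediately to the left of $I$ at time $\sigma$, and
the $4w$ immediately to the right. Except with probability $2g_j(4w)$, each of these
sets which exists has a key of level greater than $j$ at that time.

Suppose that $G$ occurs and that neither exception does. Then the $j$-cell containing
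$I$ has weight at most $9w$ at time $\sigma$, and its block has load at least $b_j$
from time $\sigma$ to time $\tau$. Let $\nu$ be the number of insertions into this
cell after $\sigma$ and up to $\tau$, and let $S_\nu$ be the number of these with
$J=j$. They include the remaining keys of $I$, so $\nu\ge\lfloor w/2\rfloor\ge w/3$.
Each insertion adds $1$ to the weight. Each with $J=j$ splits the block, which by
(\ref{eqn:min-weight}) removes at least $A_j$. The weight stays positive, so by
(\ref{eqn:parameters}),
$$S_\nu\le\frac{9w+\nu}{A_j}\le\frac{28\nu}{A_j}\le\frac{p_j\nu}{2}.$$

It remains to bound the probability of this. Whether or not $G$ occurs, follow the
$j$-cell which contains the left end of $I$ until that key has level greater than $j$.
Whether an insertion falls in this cell is settled before its $J$ is drawn. So the
indicators of $J=j$ for successive such insertions after $\sigma$, continued if
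necessary by fresh coins, are independent with mean $p_j$. If $S_r$ is the sum of the
first $r$ of them, then $2^{-S_r}e^{rp_j/2}$ is a non-negative supermartingale
starting at $1$. If $r\ge w/3$ and $S_r\le p_jr/2$, its value is at least
$e^{rp_j(1-\ln2)/2}\ge e^{p_jw/24}$. The maximal inequality gives the third term.
\end{proof}

The recurrence bounds $g_j(w)$ in terms of $g_j(4w)$, so it is solved from large $w$
downwards. Let $B_0=5$ and $B_j=16h_jb_jB_{j-1}$. Then
\begin{equation}
\label{eqn:B}
B_j\ge A_j,\qquad B_j=4^{j^2/2+O(j\log j)}.
\end{equation}

\begin{proposition}
\label{prop:weight}
For all $j\ge0$ and $w\ge B_j$, $g_j(w)\le e^{-w/B_j}$.
\end{proposition}

\begin{proof}
This is true for $j=0$, and for $w>n$. Use induction upwards on $j$ and, for each $j$,
downwards on $w$. Write $w=yB_j$ with $y\ge1$. Then
$\lfloor w/(2b_j)\rfloor\ge4h_jyB_{j-1}$ and $p_jw\ge72y$. Lemma
\ref{lemma:recurrence} gives
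$$g_j(w)\le2^{h_j}e^{-4h_jy}+2e^{-4y}+e^{-3y}\le4e^{-3y}\le e^{-y}.$$
\end{proof}

\begin{corollary}
\label{cor:weight}
Fix an insertion in the sequence. Let $V_j$ be the weight, just before this insertion,
of the $j$-cell in which the new key belongs. Then $\Prob(V_j>2w)\le2e^{-w/B_j}$ for
all integers $w\ge B_j$.
\end{corollary}

\begin{proof}
If $V_j>2w$ then the cell contains the $w$ keys nearest to the new key on one of its
two sides. These two sets are not random.
\end{proof}

\begin{discussion}
The negative drift in Lemma \ref{lemma:load} does not by itself give a bound free of
$n$. The insertions which fall in a cell depend on the earlier coins, and they might
cease just when the load happens to be high. Lemma \ref{lemma:recurrence} avoids this
by fixing the interval $I$ in advance, so that a definite number of insertions are
still to come after time $\sigma$. The price is the term $g_j(4w)$, which is much
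smaller than the quantity being bounded.
\end{discussion}

\subsection{The running time}

\noindent\textbf{Proof of Theorem \ref{thrm:constant}(b). }
Fix an insertion. Step 1 reads one bucket, at most one $1$-block, and the parities of
the vertices in and next to that block. All of this lies in the $2$-cell of the new
key. By Proposition \ref{prop:read} the time is $O(V_2^2)$, and by Corollary
\ref{cor:weight} this has bounded mean.

Suppose that $J=j$, and put $V=V_{j+2}+1$. Step 2 climbs to the $j$-block. It reads at
most this block, the $(j+1)$-block above it, and the parities of the vertices on the
way up and in or next to these two blocks. All of this lies in the $(j+2)$-cell of the
new key. A path in that cell crosses at most $j+2$ AVL blocks and one bucket, so the
cell has height $O(j\log V)$. By (\ref{eqn:min-weight}), the two blocks have
$O(1+V/A_{j-1})$ vertices and children. Thus $O(j\log V+V/A_{j-1})$ parities are
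found, each in time $O(j\log V)$, and the total time is
$$O\bigl(j^2(\log V)^2\,(1+V/A_{j-1})\bigr).$$

The weight $V_{j+2}$ is independent of $J$. By Corollary \ref{cor:weight},
(\ref{eqn:parameters}) and (\ref{eqn:B}), the mean of this expression is at most a
constant times
$$j^2(\log B_{j+2})^2\,\frac{B_{j+2}}{A_{j-1}}\le(8/5)^{j^2/2+o(j^2)}.$$
Multiplying by $p_j\le2^{-j^2/2}$ and summing over $j$, the expected time of step 2 is
at most a constant times
$$\sum_{j\ge1}(4/5)^{j^2/2+o(j^2)}<\infty.$$
None of these bounds depends on $n$, on the sequence, or on the chosen insertion.
\hfill$\Box$

\subsection{A note on what is not covered}

The constants in Theorem \ref{thrm:constant} are large, and the algorithm is not
offered as a practical one. As in \cite{Brodal}, only insertions are considered. The
number of random bits is bounded in expectation. Brodal also mentions, as an ideal, a
bound on this number in the worst case, and that is not obtained here.

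\end{document}
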